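\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Amp}{\operatorname{Amp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
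\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Optimal conditions for the preservation of stability]{Optimal conditions for the preservation of stability by Fourier-Mukai transforms on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{K3 surfaces, Fourier-Mukai transforms, wall crossing, modular curves}

\begin{abstract}
For the Fourier-Mukai transform defined by a fine moduli space of stable sheaves on a K3 surface, we compute the codimension of the locus where semistability is lost. For Picard number 1 and degree $2n$, Yoshioka proved that a general sheaf of rank $r$ stays semistable if $n\geq p(p+2r)$, where $p$ is the denominator of the slope of the kernel. We show that the optimal condition is $n\geq p(p+2r-1)$ for all transforms, and $n\geq (r+(\log p)^2)^{1+o(1)}$ for almost all transforms.
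\end{abstract}

\maketitle

\section{Introduction}

Let $(X,H)$ be a polarized complex K3 surface with $(H^2)=2n$. We fix $\beta\in\NS(X)_\Q$ and the primitive isotropic Mukai vector $v_0=r_0e^\beta$ $(r_0>0)$. Suppose that the moduli space $X'$ of stable sheaves with Mukai vector $r_0e^{-\beta}$ is a K3 surface carrying a universal family $\cE$. We are interested in whether the contravariant equivalence
$$
\Psi:\mathbf{D}(X)\to\mathbf{D}(X'),\qquad \Psi(E):=\Phi_{X\to X'}^{\cE}(E)^\vee
$$
sends semistable sheaves to semistable sheaves. We write a Mukai vector as $v=e^\beta(r,dH+\xi,a)$ with $(\xi\cdot H)=0$, and assume that
\begin{equation}\label{eq:v}
r\geq0,\quad d>0,\quad a\geq0,\quad \la v^2\ra\geq-2.
\end{equation}
Let $\cM_H(v)$ be the moduli stack of semistable sheaves, $H'$ the natural polarization of $X'$, and $v':=\Psi(v)$. We set
$$
\cU(v):=\{E\in\cM_H(v)\mid \Psi(E)\notin\cM_{H'}(v')\}.
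$$
Thus $\Psi$ induces a birational map if and only if $\codim\cU(v)\geq1$.

By Bayer and Macr\`i \cite{BM}, a birational map is obtained after correcting $\Psi$ by another equivalence. For $\Psi$ itself, Yoshioka \cite{Y:II} showed that $\cU(v)=\emptyset$ when $d$ is large compared with $r$ and $\la v^2\ra$. Now let $\Pic(X)=\Z H$ and $\beta=\frac qpH$ in lowest terms. Coskun, Nuer and Yoshioka \cite{CNY} treated $p=1$ under the condition $n\geq2r$. For any $p$, Yoshioka \cite[Thm. 1.1]{Y} recently proved that
\begin{equation}\label{eq:Y}
n\geq p(p+2r)
\end{equation}
implies $\codim\cU(v)\geq1$, and $\codim\cU(v)\geq2$ if $r>0$. A numerical criterion for $\codim\cU(v)\geq1$ is also given in \cite[sect. 3]{Y}.

We first determine the codimension, with no assumption on $n$ or on the Picard number. Let $S(v)$ be the set of pairs of Mukai vectors $v_i=e^\beta(r_i,d_iH+\xi_i,a_i)$ $(i=1,2)$ such that
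$$
v=v_1+v_2,\quad \la v_i^2\ra\geq-2,\quad d_1>0,\quad d_2\geq0,\quad r_1d_2>r_2d_1,\quad a_1d_2>a_2d_1.
$$
This is an explicitly bounded finite set (Lemma \ref{lem:finite}).

\begin{thm}[Theorem \ref{thm:codim}]\label{thm:A}
Assume that $H$ is general (Definition \ref{defn:general}), which is automatic for Picard number $1$. For every $v$ satisfying \eqref{eq:v},
$$
\codim\cU(v)=\max\Big\{0,\ \min_{(v_1,v_2)\in S(v)}\la v_1,v_2\ra-1\Big\}.
$$
In particular $\cU(v)=\emptyset$ if and only if $S(v)=\emptyset$.
\end{thm}

We use this formula to find what should replace \eqref{eq:Y}. In the next two theorems, $\Pic(X)=\Z H$ and $\beta=\frac qpH$. The first one concerns all $q$.

\begin{thm}[Theorem \ref{thm:uniform}, section \ref{sect:ex}]\label{thm:B}
Let $v$ satisfy \eqref{eq:v}.
\begin{enumerate}
\item If $r>0$ and $n\geq p(p+2r-1)$, then $\codim\cU(v)\geq1$.
\item Let $c\geq2$ be an integer with $n\geq p(p+2r)+\frac{c-2}{2}p(p+r)$. Then $\codim\cU(v)\geq c$ if $p\nmid nq^2+1$, and $\codim\cU(v)\geq\min\{c,\,pa+\frac rp+1\}$ if $p\mid nq^2+1$.
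\item For every $p,r\geq1$, the bound in (1) and the bound in (2) for $c=2$ are optimal.
\end{enumerate}
\end{thm}

For most $q$, however, the denominator can be exponentially larger than \eqref{eq:Y} allows. The problem depends only on $\frac qp$ modulo $\Z$. Let $\cF(Q)$ be the set of $\frac qp\in[0,1)$ with $p\leq Q$ for which $\cE$ exists. Considering only vectors $v$ which satisfy \eqref{eq:v}, we call $\frac qp$
\begin{itemize}
\item \emph{$r$-good} if $\codim\cU(v)\geq2$ for all $v$ of rank between $1$ and $r$, and
\item \emph{$r$-bad} if $\cU(v)=\cM_H(v)$ for some $v$ of rank $r$.
\end{itemize}

\begin{thm}[Theorem \ref{thm:typical}]\label{thm:C}
Fix $\delta>0$. Let $n\to\infty$, and let $r\geq1$ and $Q\geq2$ vary with $n$.
\begin{enumerate}
\item If $r+(\log Q)^2\leq n^{1-\delta}$, then the proportion of $r$-good members of $\cF(Q)$ tends to $1$.
\item If $r+(\log Q)^2\geq n^{1+\delta}$, then the proportion of $r$-bad members of $\cF(Q)$ tends to $1$.
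\end{enumerate}
\end{thm}

\begin{rem}
\begin{enumerate}
\item Condition \eqref{eq:Y} requires $p\leq\sqrt n$. For bounded $r$, Theorem \ref{thm:C} gives the same conclusion for almost all transforms with $p\leq\exp(n^{1/2-\delta})$, and the exponent $1/2$ cannot be increased. We do not determine the threshold more precisely than up to a factor $n^{o(1)}$.
\item For $c=2$ and $r>0$, Theorem \ref{thm:B} (2) is Yoshioka's theorem. For large $c$, we only show that the coefficient of $c$ is optimal, when $(p+r)/2$ is an integer prime to $p$ (Example \ref{ex:slope}).
\end{enumerate}
\end{rem}

As in \cite{CNY} and \cite{Y}, we join the Gieseker chambers of $X$ and $X'$ by a line of Bridgeland stability conditions. Walls of codimension $0$ and $1$ were classified in \cite{MYY1} and \cite{BM}, and flopping loci are described by partitions of $v$ in \cite[sect. 14]{BM}. We show that partitions into two terms compute the codimension of every wall, also for non-primitive $v$. For Picard number 1, the line is a geodesic joining two cusps of the modular curve of level $n$, and $(-2)$-vectors give special points of this curve (cf. \cite{K}). Theorem \ref{thm:C} comes from estimating how often the geodesic passes near these points.

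The paper is arranged as follows. In section \ref{sect:wall} we compute the codimension of walls. Section \ref{sect:FM} contains the proof of Theorem \ref{thm:A} and of the bounds in Theorem \ref{thm:B}. Theorem \ref{thm:C} is proved in section \ref{sect:typical}, and the examples showing optimality are in section \ref{sect:ex}.

\medskip
{\it Notation.}
\begin{enumerate}
\item $\Lambda=\Z\oplus\NS(X)\oplus\Z$ is the algebraic Mukai lattice, with $\la x,y\ra=(x_1\cdot y_1)-x_0y_2-x_2y_0$.
\item For $u\in\Lambda$ we write $u=e^\beta(r(u),d(u)H+\xi(u),a(u))$ with $(\xi(u)\cdot H)=0$. These coordinates have bounded denominators. Our $d,a$ are the $d^\beta,a^\beta$ of \cite{Y}.
\item Stability of sheaves is twisted Gieseker stability. The twist is $\beta$ for $\cM_H(v)$, $-\beta$ for $X'$, and the class $\beta'$ of \eqref{eq:Psi} for $\cM_{H'}(v')$. For Picard number 1 the twist has no effect.
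\item We set $\min\emptyset=\codim\emptyset=\infty$.
\end{enumerate}

\section{Stability conditions and the codimension of walls}\label{sect:wall}

\subsection{Known results}

For $(B,\omega)\in\NS(X)_\R\times\Amp(X)_\R$, we set $Z_{(B,\omega)}(u):=\la e^{B+i\omega},u\ra$. The kernel of $Z=Z_{(B,\omega)}$ in $\Lambda_\R$ is negative definite. Hence, as $(B,\omega)$ runs over a compact set, only finitely many $u\in\Lambda$ with $\la u^2\ra\geq-2$ have $|Z(u)|$ below a given bound. If $u,u'$ are non-proportional, have non-negative squares, and $Z(u)=\lambda Z(u')$ with $\lambda>0$, then $\la(u-\lambda u')^2\ra<0$ gives
\begin{equation}\label{eq:hodge}
\la u,u'\ra>\sqrt{\la u^2\ra\la u'^2\ra}.
\end{equation}
We use the following facts.
\begin{enumerate}
\item[(F1)] \cite[sect. 6, 10, 11]{Br} If $Z_{(B,\omega)}(u)\notin\R_{\leq0}$ for all $(-2)$-vectors $u$ of positive rank, there is a stability condition $\sigma_{(B,\omega)}$ with this central charge. It varies continuously, and its heart depends only on $B$ and $\R_{>0}\omega$. If all skyscraper sheaves are stable of the same phase for the image of $\sigma_{(B,\omega)}$ under an equivalence, then this image is again of this form, up to $\widetilde{\mathrm{GL}}_2^+(\R)$.
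\end{enumerate}
For $\sigma=\sigma_{(B,\omega)}$ and $\im Z(u)>0$, let $\cM_\sigma(u)=\cM_{(B,\omega)}(u)$ be the stack of semistable objects of the heart with Mukai vector $u$. It is an open substack of finite type of the stack of complexes \cite{T}. We call $\sigma$ \emph{generic} if $Z(u),Z(u')$ are linearly independent over $\R$ whenever $u,u'\in\Lambda$ are.
\begin{enumerate}
\item[(F2)] \cite[Prop. 2.11]{BM} $E\mapsto E^\vee[1]$ identifies $\cM_{(B,\omega)}(u)$ with $\cM_{(-B,\omega)}(-u^\vee)$.
\item[(F3)] (\cite[Prop. 14.2]{Br}, \cite[sect. 6]{T}, \cite{MYY1}) If $r(u)\geq0$ and $d(u)>0$, then for $t\gg0$, $\cM_{(\beta,tH)}(u)$ is the stack of $\beta$-twisted semistable sheaves.
\item[(F4)] (\cite[Thm. 2.15]{BM}, \cite{MYY1}, \cite{MYY2}, \cite[sect. 1]{KY}) Let $\sigma$ be generic and $u=lw$ with $w$ primitive and $l>0$. Then $\cM_\sigma(u)\neq\emptyset$ if and only if $\la w^2\ra\geq-2$. It is then irreducible, of dimension $\la u^2\ra+1$, $l$ or $-l^2$ according as $\la w^2\ra$ is positive, $0$ or $-2$. If $l=1$ or $\la w^2\ra>0$, a general member is stable. Otherwise all stable factors have class $w$.
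\item[(F5)] \cite{MYY1} The objects of the heart whose Harder-Narasimhan factors have classes $w_1,\dots,w_j$ form a stack of dimension $\sum_i\dim\cM_\sigma(w_i)+\sum_{i<i'}\la w_i,w_{i'}\ra$.
\item[(F6)] \cite[Thm. 5.7]{BM} Assume that $\la u^2\ra>0$ and that $\{w\in\Lambda\mid Z(w)\in\R Z(u)\}$ has rank $2$ and contains an isotropic $w$ with $\la u,w\ra=1$. Then there is no $\sigma$-stable object of class $u$.
\end{enumerate}

\subsection{Splittings of a Mukai vector}

We fix $\sigma=\sigma_{(B,\omega)}$ and $v\in\Lambda$ with $\la v^2\ra\geq-2$ and $\im Z(v)>0$.

\begin{defn}
A \emph{root} is a vector $u\in\Lambda$ with $\la u^2\ra\geq-2$ and $Z(u)\in\R_{>0}Z(v)$. A \emph{splitting} of a root $u$ is a decomposition $u=u_1+u_2$ into two non-proportional roots. Let $\kappa(u)=\kappa_\sigma(u)$ be the minimum of $\la u_1,u_2\ra$ over all splittings. We call $u$ \emph{special} if it is isotropic and not primitive.
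\end{defn}

The sum of two roots with positive pairing is a root.

\begin{lem}\label{lem:iso}
Let $w$ be a primitive isotropic root, $l\geq1$, and $R$ the set of roots $u\notin\Q w$ with $\la u,w\ra\leq0$. Then $\kappa(lw)=\infty$ if $R=\emptyset$, $\kappa(lw)\leq1$ if $\la u,w\ra<0$ for some $u\in R$, and $\kappa(lw)=2$ otherwise.
\end{lem}

\begin{proof}
By \eqref{eq:hodge}, $R$ consists of $(-2)$-vectors. Every splitting of $lw$ has a member $u\in R$, and its pairing is $2+l\la u,w\ra$. Conversely let $u\in R$. If $\la u,w\ra<0$, then $\la(lw-u)^2\ra\geq0$, so one of $\pm(lw-u)$ is a root. By \eqref{eq:hodge} it is $lw-u$. If $\la u,w\ra=0$, then all $u+jw$ $(j\in\Z)$ are $(-2)$-vectors, so $Z(u+jw)\neq0$. One of them satisfies $0<Z(u+jw)/Z(w)<1$ and gives a splitting.
\end{proof}

For a decomposition $v=u_1+\dots+u_N$ into roots, we set
$$
\Delta:=\sum_{i<j}\la u_i,u_j\ra-N+1.
$$
This is the quantity used by Crawley-Boevey \cite{CB} for quivers.

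\begin{lem}\label{lem:merge}
If the $u_i$ are not all proportional, then $v$ has a splitting. If moreover $v$ is not special, then $\kappa(v)-1\leq\max\{0,\Delta\}$.
\end{lem}

\begin{proof}
If $v$ is special, then $\sum_i\la u_i,v\ra=0$ and Lemma \ref{lem:iso} applies. Otherwise we use induction on $N$. The case $N=2$ is trivial, so let $N\geq3$.

Suppose that $\la u_i,u_j\ra\leq0$ for all $i\neq j$. By \eqref{eq:hodge}, some $u_i$ is a $(-2)$-vector. Then $\la u_i,v-u_i\ra\leq0$ and $\la(v-u_i)^2\ra\geq\la v^2\ra+2\geq0$. So $v=u_i+(v-u_i)$ is a splitting and $\kappa(v)\leq0$.

Suppose next that $\la u_1,u_2\ra>0$. Replacing two roots with positive pairing by their sum does not increase $\Delta$. So we are done unless $u_1+u_2,u_3,\dots,u_N\in\Q v$. In that case $u_1,u_2\notin\Q v$ and $v$ is not primitive, so $\la v^2\ra>0$. Hence $\la u_1+u_2,u_3\ra>0$, say $\la u_1,u_3\ra>0$, and we merge $u_1$ with $u_3$ instead.
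\end{proof}

In particular, if $v$ has no splitting, then all stable factors of members of $\cM_\sigma(v)$ have classes in $\Q v$. Then $\sigma$ lies on no wall, and $\cM_\sigma(v)$ is constant near $\sigma$ \cite[sect. 9]{Br}.

\subsection{Walls on a vertical line}

Let $L\subset\Lambda$ have rank $j=2$ or $3$. Then $Z_{(B,\omega)}(L)$ lies in a real line if and only if the plane spanned by the real and imaginary parts of $e^{B+i\omega}$ meets $L^\perp$ non-trivially. These planes form an open subset of the Grassmannian, so the condition has codimension $j-1$. Therefore, for almost every $(B,\omega)$, the line $\sigma_t:=\sigma_{(B,t\omega)}$ has two properties:
\begin{itemize}
\item no sublattice of rank $3$ is mapped into a real line, for any $t$;
\item $\sigma_t$ is generic for all but countably many $t$.
\end{itemize}
We fix such a line. The heart is independent of $t$, and the inequality between the phases of two of its objects is linear in $t^2$. So the set of $t$ for which a given object is semistable is an interval.

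\begin{prop}\label{prop:wall}
Let $\sigma$ be a point of the line, and let $\sigma_+,\sigma_-$ be generic points sufficiently close to $\sigma$, on opposite sides in either order. Then $\cW(v):=\cM_{\sigma_+}(v)\setminus\cM_{\sigma_-}(v)$ has codimension $\max\{0,\kappa_\sigma(v)-1\}$ in $\cM_{\sigma_+}(v)$.
\end{prop}

\begin{proof}
Only finitely many roots are involved. For these, $\sigma_\pm$-semistable objects are $\sigma$-semistable, and the $\sigma_\pm$-Harder-Narasimhan factors of a $\sigma$-semistable object are $\sigma$-semistable of the same phase. For a $\sigma_+$-semistable object $E$ we note the following.
\begin{enumerate}
\item[(a)] If $E$ is $\sigma_-$-semistable, then by linearity a subobject with the same $\sigma$-phase as $E$ has the same $\sigma_+$-phase, so its class is in $\Q v(E)$. If $E$ is moreover $\sigma_+$-stable, it is therefore $\sigma$-stable.
\item[(b)] $E$ is $\sigma_-$-semistable if and only if all its $\sigma_+$-stable factors are, because their classes are in $\Q v(E)$.
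\end{enumerate}
We set $\kappa:=\kappa(v)$. If $\kappa<\infty$, we choose a splitting $v=v_1+v_2$ with $\la v_1,v_2\ra=\kappa$.

(1) Assume that $\kappa\leq1$ and $E\in\cM_{\sigma_+}(v)\cap\cM_{\sigma_-}(v)$. If both $\la v_i^2\ra\geq0$, then by \eqref{eq:hodge} $\kappa=1$ and one $v_i$ is isotropic, with $\la v,v_i\ra=1$. Thus $v$ is primitive and $\la v^2\ra>0$. By (a), $E$ is $\sigma$-stable, contrary to (F6).

So let $\la v_1^2\ra=-2$. Then $\la v_1,v\ra<0$. We take $F\in\cM_\sigma(v_1)$. Some $\sigma$-stable factors $F'$ of $F$ and $E'$ of $E$ have $\chi(F',E')>0$. By Serre duality they are isomorphic and spherical. By (a), $v(E')=\lambda v$, and $0<\lambda<1$ since $|Z(F')|<|Z(v)|$. This contradicts $\la v^2\ra\geq-2$. Hence $\cW(v)=\cM_{\sigma_+}(v)$.

(2) Assume that $\kappa\geq2$ and $v$ is not special. Consider the $\sigma_-$-Harder-Narasimhan type of a member of $\cW(v)$. We replace each class $lw$ in it with $w$ primitive and $\la w^2\ra\leq0$ by $l$ copies of $w$. This gives a decomposition of $v$ into roots, not all proportional. By (F4) and (F5), the stratum has dimension $\la v^2\ra+1-\Delta$. Lemma \ref{lem:merge} gives $\codim\cW(v)\geq\kappa-1$, including the case $\kappa=\infty$.

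(3) Assume further that $\kappa<\infty$. For the opposite inequality, it suffices to find in $\cW(v)$ a family of pairwise non-isomorphic simple objects of dimension at least $\la v^2\ra+3-\kappa$.

Suppose first that neither $v_i$ is a sum of two roots, proportional or not, with pairing at most $1$. Then $v_i$ is not special and $\kappa(v_i)\geq2$. By (2) and (a), a general $E_i\in\cM_{\sigma_+}(v_i)$ is $\sigma$-stable. Say $E_1$ has the smaller $\sigma_+$-phase. In a non-split extension $0\to E_1\to E\to E_2\to0$, the only proper non-zero subobject of the same $\sigma$-phase is $E_1$. Hence $E$ is simple and $E\in\cW(v)$ (cf. \cite[sect. 9]{BM}). Since $\dim\Ext^1(E_2,E_1)=\kappa$, these objects depend on
$$
(\la v_1^2\ra+2)+(\la v_2^2\ra+2)+\kappa-1=\la v^2\ra+3-\kappa
$$
parameters.

Suppose now that $v_1=u+u'$ with roots $u,u'$ and $\la u,u'\ra\leq1$. We claim that
\begin{equation}\label{eq:OG}
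v=2w,\qquad \la w^2\ra=2,\qquad \kappa(w)\leq\kappa-1.
\end{equation}
If $u\notin\Q v$ and $\la u',v_2\ra\geq1$, then $v=u+(u'+v_2)$ is a splitting with pairing $\kappa+\la u,u'\ra-\la u',v_2\ra$. By minimality,
\begin{equation}\label{eq:one}
\la u,u'\ra=\la u',v_2\ra=1.
\end{equation}
The same holds with $u$ and $u'$ exchanged. At most one of them lies in $\Q v$.

Let $u'\in\Q v$. Then $v=lw$ and $u'=jw$ with $w$ primitive, $0<j<l$ and $\la w^2\ra>0$. We have $\la u',u\ra+\la u',v_2\ra=j(l-j)\la w^2\ra\geq2$. So \eqref{eq:one} applies and gives $l=2$, $\la w^2\ra=2$. The splitting $w=u+v_2$ has pairing $\kappa-1$.

Let $u,u'\notin\Q v$. Since $\la u,v_2\ra+\la u',v_2\ra=\kappa\geq2$, two applications of \eqref{eq:one} show that $\kappa=2$ and that all mutual pairings of $u,u',v_2$ are $1$. We rename these vectors $y_1,y_2,y_3$ and set $\la y_i^2\ra=2h_i\geq-2$. They are linearly dependent, so their Gram determinant vanishes:
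$$
h_1+h_2+h_3=1+4h_1h_2h_3.
$$
This forces some $h_i\leq0$. Up to order, the solutions are therefore $(0,0,1)$, $(0,-1,2)$ and $(-1,-1,-1)$. The kernel of the Gram matrix gives $y_3=y_1+y_2$, $y_3=3y_1+y_2$ and $v=0$ respectively. The last is absurd. In the other cases \eqref{eq:OG} holds, with the splittings $w=y_1+y_2$ and $w=y_1+(y_1+y_2)$. This proves the claim.

The proposition is now proved for primitive vectors, so it applies to $w$. Thus the objects $E'\in\cW(w)$ depend on at least $6-\kappa$ parameters. For $E''\in\cM_{\sigma_+}(w)$ different from $E'$, we have $\dim\Ext^1(E'',E')=2$. The non-split extensions are simple and belong to $\cW(v)$ by (b). They depend on at least $(6-\kappa)+4+1=\la v^2\ra+3-\kappa$ parameters.

(4) Finally let $v=lw$ be special, with $w$ primitive and $\kappa\geq2$. By Lemma \ref{lem:iso}, $\kappa(w)=\kappa\in\{2,\infty\}$. If $\kappa=\infty$, then $\cW(v)=\emptyset$ by (b). If $\kappa=2$, then $\cW(w)$ has codimension $1$. By (b), $\cW(v)$ is a proper closed substack containing the direct sums of $l$ objects of class $w$ with one summand in $\cW(w)$. So it has codimension $1$.
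\end{proof}

\begin{prop}\label{prop:line}
Assume that $t_0<t_1$ and that $v$ has no splitting at $\sigma_{t_0}$ or $\sigma_{t_1}$. Then the codimension of $\cM_{\sigma_{t_1}}(v)\setminus\cM_{\sigma_{t_0}}(v)$ in $\cM_{\sigma_{t_1}}(v)$ is
$$
c:=\min_{t_0<t<t_1}\max\{0,\kappa_{\sigma_t}(v)-1\}.
$$
\end{prop}

\begin{proof}
Splittings occur at finitely many $t$, and the moduli stacks for the other $t$ have the same dimension. By Proposition \ref{prop:wall}, the codimension is at least $c$. Let $c<\infty$, and let $\tau$ be the largest $t$ attaining $c$. The objects which are semistable just above $\tau$ but not just below form a stack $\cW$ of codimension $c$. A member of $\cW$ which is not $\sigma_{t_1}$-semistable is lost on crossing some wall $t>\tau$ upwards. Such objects have codimension greater than $c$. Hence $\cW\cap\cM_{\sigma_{t_1}}(v)$ has codimension $c$. It is disjoint from $\cM_{\sigma_{t_0}}(v)$, because semistability holds on an interval.
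\end{proof}

\section{Fourier-Mukai transforms and Gieseker stability}\label{sect:FM}

\subsection{The codimension of $\cU(v)$}

We set $\Phi:=\Phi_{X\to X'}^{\cE}$ and define $\beta'$ by $v(\cE_{|\{x\}\times X'})=r_0e^{-\beta'}$. Since $\Phi(v_0)=(0,0,1)$, there is an isometry $\eta\mapsto\eta'$ from $\NS(X)_\Q$ to $\NS(X')_\Q$ such that
\begin{equation}\label{eq:Psi}
\Psi(e^\beta(r,\eta,a))=e^{\beta'}(r_0a,\eta',r/r_0).
\end{equation}
The class $H'$ is the image of $H$. For $z=s+it$ we have
\begin{equation}\label{eq:Z}
Z_{(\beta+sH,tH)}(u)=-nr(u)z^2+2nd(u)z-a(u).
\end{equation}
From now on $v$ satisfies \eqref{eq:v}. For a decomposition $v=v_1+v_2$, we set
$$
m:=r_1d_2-r_2d_1,\quad k:=a_1d_2-a_2d_1,\quad \ell_i:=\la v_i^2\ra/2,\quad \kappa:=\la v_1,v_2\ra.
$$

\begin{defn}\label{defn:general}
$H$ is \emph{general} if the following hold.
\begin{enumerate}
\item[(G1)] If $u\in\Lambda$, $\la u^2\ra\geq-2$, $d(u)=0$ and $r(u)a(u)\geq0$, then $\xi(u)=0$.
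\item[(G2)] If $v=v_1+v_2$ with $\ell_i\geq-1$, $d_i>0$ and $m=k=0$, then $v_1\in\Q v$.
\end{enumerate}
\end{defn}

\begin{rem}
Both conditions are trivial for Picard number 1. If $(r,a)\neq(0,0)$, they hold outside a locally finite union of hyperplanes in the ample cone. Indeed a violation gives a non-zero class $\xi(u)$ or $\xi_1-\frac{d_1}{d}\xi$ in $H^\perp$, whose denominator and square are bounded independently of $H$.
\end{rem}

\begin{lem}\label{lem:finite}
$S(v)$ is finite.
\end{lem}

\begin{proof}
We have $dv_1-d_1v=d_2v_1-d_1v_2=e^\beta(m,\eta,k)$ with $\eta\in H^\perp$. Taking squares, we get
\begin{equation}\label{eq:square}
d_1d_2\kappa=d_2^2\ell_1+d_1^2\ell_2+mk-(\eta^2)/2.
\end{equation}
Since $\ell_i\geq-1$ and $\kappa\leq\la v^2\ra/2+2$, we obtain $mk-(\eta^2)/2\leq d^2+d_1d_2\la v^2\ra/2$. As $m,k>0$ and $H^\perp$ is negative definite, there are finitely many choices of $d_1,m,k,\eta$.
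\end{proof}

The next lemma is essentially in \cite{MYY2} and \cite{Y:dual}. We prove the form that we need.

\begin{lem}\label{lem:FM}
Assume (G1), fix $t_0>0$, and let $s>0$ be a sufficiently small rational number. Then $\sigma_{(\beta+sH,tH)}$ is defined for all $t\geq t_0$, $H'$ is ample, and $\Psi$ induces an isomorphism
$$
\cM_{(\beta+sH,t_0H)}(v)\cong\cM_{(\beta'+s'H',t'H')}(v'),\qquad (s',t'):=\frac{(s,t_0)}{nr_0(s^2+t_0^2)}.
$$
\end{lem}

\begin{proof}
Let $z=s+it$ with $t\geq t_0$. Suppose that $u\in\Lambda$ and $\rho\in\R$ satisfy
\begin{equation}\label{eq:rho}
\la u^2\ra\geq-2,\quad 0\leq\rho\leq r(u),\quad d(u)=\rho s,\quad a(u)\geq n\rho|z|^2.
\end{equation}
Then $\la u^2\ra\leq-2n\rho^2t^2$, so $0\leq d(u)\leq s/(\sqrt n\,t_0)$. For small $s$ this forces $d(u)=0$, that is, $\rho=0$. A $(-2)$-vector of positive rank with $Z_{(\beta+sH,tH)}(u)\in\R_{\leq0}$ would satisfy \eqref{eq:rho} with $\rho=r(u)$. This proves the first claim.

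By (F2) and (F3), $G:=\cE_{|X\times\{x'\}}^\vee[1]$ is $\sigma_{(\beta+sH,tH)}$-semistable for $t\gg0$. If it is not stable at $t_0$, then it is properly semistable at some $t\geq t_0$. Since $v(G)=-v_0$ and $a(v_0)=0$, some stable factor has a class $-u$ with $a(u)\geq0$. We write $Z(u)=\lambda Z(v_0)$ with $0<\lambda<1$, and set $\rho:=r(u)-\lambda r_0$. By \eqref{eq:Z}, $d(u)=\rho s$ and $a(u)=n\rho|z|^2$. So \eqref{eq:rho} holds and $\rho=0$. By (G1), $u=\lambda v_0$, which contradicts the primitivity of $v_0$. Thus $G$ is stable at $t_0$.

Now $\Phi(G)[1]=\mathbb{C}_{x'}$, and for $z=s+it_0$ \eqref{eq:Psi} gives
$$
\Phi(e^{\beta+zH})=nr_0z^2e^{-\beta'-s'H'+it'H'}.
$$
By (F1), $H'$ is ample, and $\Phi[1]$ identifies the semistable objects for $\sigma_{(\beta+sH,t_0H)}$ with those for $\sigma_{(-\beta'-s'H',t'H')}$. It raises phases by $1-\arg(z^2)/\pi$, which tends to $0$ with $s$. Since $d>0$, the phase of $v$ stays in $(0,1)$. We conclude by (F2).
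\end{proof}

\begin{thm}\label{thm:codim}
If $H$ is general, then $\cU(v)$ is closed in the irreducible stack $\cM_H(v)$, and its codimension is $\max\{0,\min_{S(v)}\la v_1,v_2\ra-1\}$.
\end{thm}

\begin{proof}
By \eqref{eq:Z},
\begin{equation}\label{eq:cross}
\im\big(Z_{(\beta,tH)}(v_1)\overline{Z_{(\beta,tH)}(v_2)}\big)=2nt(k-nt^2m).
\end{equation}
We choose $t_0$ small and $t_1$ large, so that $nt_0^2<k/m<nt_1^2$ on $S(v)$ and (F3) applies both to $v$ at $(\beta,t_1H)$ and to $v'$ at $(\beta',H'/(nr_0t_0))$. There is no splitting at these two points. Indeed, by \eqref{eq:cross} and \eqref{eq:Psi}, it would give $v=v_1+v_2$ with $d_i>0$ and $k=nt_j^2m$ for $j=0$ or $1$. By (G2), $m\neq0$, so the pair would be in $S(v)$ up to order, contrary to the choice of $t_j$.

Let $s>0$ be small, and let $(B,\omega)$ be sufficiently close to $(\beta+sH,H)$ and define a line $\sigma_t$ as in section \ref{sect:wall}. By the above and Lemma \ref{lem:FM},
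$$
\cM_H(v)=\cM_{\sigma_{t_1}}(v),\qquad \cU(v)=\cM_{\sigma_{t_1}}(v)\setminus\cM_{\sigma_{t_0}}(v).
$$
By Proposition \ref{prop:line}, it remains to identify the splittings of $v$ for $t\in[t_0,t_1]$ with the members of $S(v)$.

Let $(v_1,v_2)\in S(v)$. If $d_2=0$, then $r_2<0$. So $d_i-r_is>0$ for $i=1,2$, and both central charges are in the upper half plane along the line. The left side of \eqref{eq:cross} has opposite signs at $t_0$ and $t_1$, and this persists after the perturbation. Hence the pair is a splitting at some $t\in(t_0,t_1)$.

Conversely, only finitely many pairs occur as splittings near the compact segment $\{(\beta,tH)\mid t_0\leq t\leq t_1\}$. So for a small perturbation, every splitting on our line satisfies $Z_{(\beta,tH)}(v_i)\in\R_{\geq0}Z_{(\beta,tH)}(v)$ for some $t\in[t_0,t_1]$. Thus $d_i\geq0$ and $k=nt^2m$. If both $d_i>0$, the pair is in $S(v)$ up to order by (G2). If, say, $d_2=0$, then $a_2=nt^2r_2$. By (G1), $\xi_2=0$, so $r_2\neq0$. The imaginary part of the central charge of $v_2$ on our line has the sign of $-r_2s$. Hence $r_2<0$, and $(v_1,v_2)\in S(v)$.
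\end{proof}

\subsection{Bounds for Picard number 1}

In the rest of the paper, $\Pic(X)=\Z H$ and $\beta=\frac qpH$ with $p>0$ and $\gcd(p,q)=1$. Then $d(\Lambda)=\frac1p\Z$ and $a(\Lambda)\subset\frac1{p^2}\Z$. For $(v_1,v_2)\in S(v)$, $m=r_1d-rd_1$ is a positive integer, so $r_1\geq1$. We set
$$
g:=r_1d_2+r_2d_1=m+2r_2d_1=2r_1d_2-m.
$$
Substituting $\ell_i=nd_i^2-r_ia_i$, we find
\begin{align}
mnd_1^2+kr_1^2&=\kappa r_1d_1-\ell_1g,\label{eq:I1}\\
mnd_2^2+kr_2^2&=-\kappa r_2d_2+\ell_2g.\label{eq:I2}
\end{align}
For $\ell_1\leq0$, \eqref{eq:I1} is the identity used in \cite[sect. 3.1]{Y}.

If $d_2=0$, then $r_2,a_2<0$ and $\ell_2=-1$. The rank and the first Chern class of a $(-2)$-vector are coprime, so
\begin{equation}\label{eq:d0}
p\mid nq^2+1,\qquad v_2=-e^\beta(p,0,1/p),\qquad \kappa=pa+r/p+2.
\end{equation}
This is the wall of a rigid bundle of slope $\beta$, which appears in \cite{Y:rem}.

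\begin{thm}\label{thm:uniform}
Let $(v_1,v_2)\in S(v)$ with $d_2>0$.
\begin{enumerate}
\item If $r>0$ and $\kappa\leq1$, then $n<p(p+2r-1)$.
\item If $c\geq2$ and $\kappa\leq c$, then $n<p(p+2r)+\frac{c-2}2p(p+r)$.
\end{enumerate}
Consequently Theorem \ref{thm:B} (1) and (2) hold.
\end{thm}

\begin{proof}
We have $d_i\geq1/p$ and $d\geq2/p$. We treat both cases together, setting $c=1$ in (1).

Assume that $g\geq0$. By \eqref{eq:I1}, $mnd_1^2<cr_1d_1+g=m+d_1(2r+(c-2)r_1)$. Hence
$$
n<p^2+\frac{2r+(c-2)r_1}{md_1}.
$$
For $c=1$ we use $r_1\geq1$ and $md_1\geq1/p$. For $c\geq2$ we use in addition
$$
\frac{r_1}{md_1}=\frac1d\Big(\frac1{d_1}+\frac rm\Big)\leq\frac{p(p+r)}2.
$$

Assume that $g<0$. Then $r_2<0$ and $r_1\geq|r_2|$, so $m\geq|r_2|d$. By \eqref{eq:I2},
$$
mnd_2^2<c|r_2|d_2-g\leq m+(c-2)|r_2|d_2.
$$
Hence $n<p^2$ if $c=1$, and $n<p^2+\frac{c-2}2p^2$ if $c\geq2$.

The last claim follows from Theorem \ref{thm:codim} and \eqref{eq:d0}.
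\end{proof}

\section{Preservation of stability for almost all transforms}\label{sect:typical}

In this section, the constants implied by $\ll$, $\gg$, $\asymp$ and $O$ depend at most on an arbitrary $\eps>0$. We write $\tau$ for the divisor function, so $\tau(n)\ll n^\eps$.

If $\gcd(p,n)=1$, then $r_0e^{-\beta}=(p^2,-pqH,q^2n)$ has coprime first and last entries, so $\cE$ exists. By M\"obius inversion, the number of such fractions with $p\leq Q$ is
$$
\frac3{\pi^2}Q^2\prod_{l\mid n,\ l\text{ prime}}\frac l{l+1}+O(\tau(n)Q\log Q).
$$
Using also $\#\cF(Q)\geq1$ for $Q\ll n^{\eps/2}$, we get
\begin{equation}\label{eq:F}
\#\cF(Q)\gg n^{-\eps}Q^2.
\end{equation}

\subsection{Transforms which preserve stability}

\begin{defn}
We say that $\frac qp$ has an \emph{$(R,\delta)$-vector} if there is a primitive $u\in\Lambda$ with $\la u^2\ra\in\{0,-2\}$, $0<r(u)\leq R$ and $0<|d(u)|<\delta$. We allow $R=\infty$.
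\end{defn}

\begin{lem}\label{lem:short}
If $r>0$ and $\codim\cU(v)\leq1$, then $\frac qp$ has an $(\infty,2/\sqrt n)$-vector or a $(2r,4r/n)$-vector.
\end{lem}

\begin{proof}
We take $(v_1,v_2)\in S(v)$ with $\kappa\leq2$. By \eqref{eq:d0}, $d_2>0$. Primitivity of $u$ can be arranged by dividing.

Assume that $\ell_1\leq0$. We have $r_1d_1<r_1d=m+rd_1$. For both $\ell_1=0$ and $\ell_1=-1$, \eqref{eq:I1} then gives $mnd_1^2<2m+2rd_1$. If $nd_1^2<4$, we take $u=v_1$. Otherwise $mnd_1<4r$. Then $d_1<4r/n$ and $r_1<r+m/d_1<2r$, and we again take $u=v_1$.

Assume that $\ell_1>0$. Then $\ell_2\leq0$ by \eqref{eq:square}, so $r_2a_2>0$. If $r_2>0$, then $g>0$, and \eqref{eq:I1} and \eqref{eq:I2} give $\kappa>0$ and $\kappa<0$. Hence $r_2,a_2<0$ and
$$
2\geq\kappa+2\ell_2=\la v,v_2\ra\geq2ndd_2>2nd_2^2.
$$
We take $u=-v_2$.
\end{proof}

\begin{lem}\label{lem:count}
Let $N(R,\delta)$ be the number of $\frac qp\in[0,1)$ with $p\leq Q$ which have an $(R,\delta)$-vector.
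\begin{enumerate}
\item If $Q\leq n$ and $\delta\leq4$, then $N(\infty,\delta)\ll n^\eps Q^2\delta$.
\item If $2\leq R\leq3Q$, then $N(R,\delta)\ll n^\eps Q^2\delta\log R$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We fix $p$ and $D:=pd(u)$. The rank $r(u)$ divides $nD^2$ or $nD^2+p^2$, so it has $O(n^\eps)$ possible values. The congruence $qr(u)\equiv-D\pmod p$ has at most $\gcd(D,p)$ solutions $q$. Since $\sum_{0<|D|<p\delta}\gcd(D,p)\leq2p\delta\tau(p)$, the claim follows.

(2) Translating $\beta$ and $u$ simultaneously, we may assume that $u$ has slope $\frac xyH$ with $0\leq x<y\leq R$ and $\gcd(x,y)=1$. The value of $px-qy$ determines $p$ modulo $y$. So the number of $(p,q)$ with $1\leq p\leq Q$ and $0<|px-qy|<Y$ is at most $2Y(Q/y+1)\leq8YQ/y$.

If $u$ is isotropic, then $u=(y^2,xyH,x^2n)/\gcd(y,n)$, and we can take $Y=Q\delta\gcd(y,n)/y$. These vectors contribute at most
$$
8Q^2\delta\sum_{y\leq R}\frac{\gcd(y,n)}y\ll Q^2\delta\,\tau(n)\log R.
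$$

If $\la u^2\ra=-2$, then $r(u)=y$ and $y\mid nx^2+1$, and we can take $Y=Q\delta$. Let $\psi$ be the Kronecker symbol $(\frac{-4n}{\cdot})$. Checking prime powers, we see that the number of $x$ for a given $y$ is at most $4\sum_{j\mid y}\psi(j)$. With $s=1+1/\log R$, the contribution is therefore
$$
\ll Q^2\delta\,\zeta(s)L(s,\psi)\ll Q^2\delta\log R\,\log 4n,
$$
because $\psi$ is a non-principal character modulo $4n$.
\end{proof}

\begin{prop}\label{prop:good}
The number of members of $\cF(Q)$ which are not $r$-good is $\ll n^\eps Q^2(r/n+\log Q/\sqrt n)$.
\end{prop}

\begin{proof}
We may assume that $r\leq n$. For $Q\leq n$, we use Lemma \ref{lem:short} and Lemma \ref{lem:count} (1). Let $Q>n$. By Lemma \ref{lem:count} (2), $N(2r,4r/n)\ll n^\eps Q^2r/n$. It remains to count the fractions with an $(\infty,2/\sqrt n)$-vector $u$.

The algebraic Mukai lattices of $X$ and $X'$ are isometric, so $\Pic(X')=\Z H'$ with $(H'^2)=2n$, and we identify the two lattices by $H\mapsto H'$. By \eqref{eq:Psi}, $\Psi$ preserves the coordinate $d$. Hence $\beta'=\frac{q'}pH'$ has the same denominator $p$. Twisting $\cE$, we may assume that $\frac{q'}p\in[0,1)$. The map $\frac qp\mapsto\frac{q'}p$ is injective on $\cF(Q)$. Indeed, if $\beta_1,\beta_2$ have the same image, then $\Psi_2^{-1}\Psi_1=e^{\beta_2-\beta_1}$ preserves $\Lambda$, so $\beta_2-\beta_1\in\Z H$.

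The product of the ranks of $u$ and $\Psi(u)$ is $r_0(nd(u)^2-\la u^2\ra/2)$. It is positive and less than $5r_0\leq5Q^2$. So $\frac qp$ or $\frac{q'}p$ has a $(3Q,2/\sqrt n)$-vector. The number of such fractions is at most $2N(3Q,2/\sqrt n)$, and Lemma \ref{lem:count} (2) applies.
\end{proof}

\subsection{Transforms which do not preserve stability}

\begin{lem}\label{lem:bad}
Let $r\geq1$.
\begin{enumerate}
\item If a $(-2)$-vector $v_1$ has $r_1>0$ and $0<d_1<1/\sqrt n$, then $\frac qp$ is $r$-bad.
\item Let $\beta=-\theta H$ with $\theta>0$, and let $\chi\in\{0,1\}$. If $1\leq n\theta^2<1+(2r-\chi)\theta$, then $v=(r,H,\chi-r)$ satisfies \eqref{eq:v} and $\codim\cU(v)\leq1-\chi$.
\item If $n<2r$, then every $\frac qp$ is $r$-bad.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We take $v=(r,xH,b)$ with $x$ large, choosing $b$ so that $-r_1\leq\la v,v_1\ra\leq-1$. Up to terms which are bounded as $x\to\infty$, we have $a=2ndd_1/r_1$ and $k=d(1-nd_1^2)/r_1$. So for large $x$, the numbers $a,k,m,d-d_1$ and $\la v^2\ra$ are positive. Moreover $\la(v-v_1)^2\ra\geq\la v^2\ra$. Thus $(v_1,v-v_1)\in S(v)$ and $\kappa\leq1$.

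(2) We have $d=1+r\theta$ and $a=\chi-r+2n\theta+rn\theta^2>0$. For $v_1=(1,0,1)$, both $v$ and $v-v_1$ have positive square, and
$$
d_1=\theta,\quad m=1,\quad k=1+(2r-\chi)\theta-n\theta^2>0,\quad \kappa=2-\chi.
$$

(3) We may assume that $\beta=-\theta H$ with $0<\theta\leq1$. If $n\theta^2<1$, we apply (1) to $(1,0,1)$. Otherwise we apply (2) with $\chi=1$.
\end{proof}

To a $(-2)$-vector $u=(y,xH,b)$ with $y>0$, we attach the point $z_u:=(x+i/\sqrt n)/y$ of the upper half plane $\mathbb{H}$. Let $\cP$ be the set of these points, and
$$
\Omega:=\bigcup_{z\in\cP}(\re z-\im z,\ \re z)\subset\R.
$$
By Lemma \ref{lem:bad} (1), every member of $\cF(Q)\cap\Omega$ is $r$-bad for all $r$. We shall show that few fractions avoid $\Omega$.

The point $z_u$ is a root of the binary form $[ny,-2nx,b]$. So $\cP$ corresponds to the positive forms $[A,B,C]$ of discriminant $-4n$ with $n\mid A$ and $2n\mid B$, as in the theory of Heegner points. In particular $\cP$ is $\Gamma_0(n)$-invariant. For the hyperbolic distance we have $\cosh\dist(z_u,z_{u'})=-\la u,u'\ra/2$, which is at least $3/2$ if $u\neq u'$. Hence the discs of radius $1/4$ centered on $\cP$ are disjoint. Let $f$ be the characteristic function of their union, and $\mu$ the mean of $f$ on $\Gamma_0(n)\backslash\mathbb{H}$.

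\begin{lem}\label{lem:mu}
$\mu\gg n^{-1/2-\eps}$.
\end{lem}

\begin{proof}
A primitive positive form of discriminant $-4n$ is equivalent to some $[A,B,C]$ with $\gcd(C,n)=1$. Changing $B$ by a multiple of $2C$, we can arrange that $2n\mid B$. Then $AC=n+B^2/4$ shows that $n\mid A$. So $\cP$ has at least $h(-4n)$ orbits, where $h$ is the class number. Stabilizers in $\mathrm{PSL}_2(\Z)$ have order at most $3$, and $\Gamma_0(n)\backslash\mathbb{H}$ has area $O(n^{1+\eps})$. The claim follows from Siegel's bound $h(-4n)\gg n^{1/2-\eps}$ \cite{Si}.
\end{proof}

\begin{lem}\label{lem:intervals}
There is $T\asymp n^{12}$ with the following property. For each $\gamma\in\SL_2(\Z)$, there are $\gg\mu T$ points $z\in\gamma^{-1}\cP$ with $\im z\asymp1/T$ and $\im z\leq1/10$, such that the intervals $I_z:=(\re z-\frac12\im z,\re z)$ are disjoint and contained in $[0,1]$.
\end{lem}

\begin{proof}
The function $f\circ\gamma$ is invariant under $\Gamma:=\gamma^{-1}\Gamma_0(n)\gamma$ and has mean $\mu$. Let $M(w,T)$ be its integral over the disc $D(w,T):=\{z\mid\cosh\dist(w,z)\leq T\}$, whose area is $2\pi(T-1)$.

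By Selberg's theorem \cite{Se}, the spectrum of the Laplacian on the functions of mean zero in $L^2(\Gamma\backslash\mathbb{H})$ lies in $[3/16,\infty)$. The corresponding spherical functions are $O(e^{-\rho/4})$ at distance $\rho$. So integration over $D(w,T)$ has norm $O(T^{3/4})$ on this space, and
$$
\|M(\cdot,T)-2\pi(T-1)\mu\|_{L^2(\Gamma\backslash\mathbb{H})}\ll nT^{3/4}.
$$
We set $\eta:=10^{-3}$, $w_0:=\frac12+i$ and $w_1:=\frac12+i\eta$. Since $\Gamma\subset\SL_2(\Z)$, the discs of radius $1$ about $w_0$ and $w_1$ map to $\Gamma\backslash\mathbb{H}$ with absolutely bounded multiplicity. So for each $T$, both discs contain a point $w$ with $M(w,T)=2\pi(T-1)\mu+O(nT^{3/4})$. If $\dist(w,w_j)\leq1$, then $D(w,T/3)\subset D(w_j,T)\subset D(w,3T)$. As $\mu\gg n^{-2}$, there is an absolute constant $C_0$ such that
$$
\mu T\leq M(w_j,T)\leq20\mu T\qquad(j=0,1,\ T\geq C_0n^{12}).
$$

We take $T:=100C_0n^{12}$. The integral of $f\circ\gamma$ over $D(w_1,T)\setminus D(w_0,17\eta T)$ is at least $(1-340\eta)\mu T\geq\mu T/2$. A point $x+iy$ of this region satisfies
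$$
17(\varrho+\eta^2)\leq34\eta Ty<\varrho+1,\qquad \varrho:=(x-\tfrac12)^2+y^2.
$$
Hence $\varrho<1/16$ and $y\asymp1/T$. There are $\gg\mu T$ points of $\gamma^{-1}\cP$ within distance $1/4$ of the region. If $C_0$ is large, they satisfy $\re z\in[\frac15,\frac45]$, $\im z\asymp1/T$ and $\im z\leq1/10$. If two of the intervals $I_z$ meet, the two points are at bounded distance. So each interval meets $O(1)$ others, and a positive proportion of them are disjoint.
\end{proof}

\begin{prop}\label{prop:bad}
There is $c_\eps>0$ such that the number of $\frac qp\in[0,1)\setminus\Omega$ with $p\leq Q$ is $\ll Q^2\exp(-c_\eps n^{-1/2-\eps}\log Q)$.
\end{prop}

\begin{proof}
A \emph{cylinder of depth $h$} is the closure of the set of numbers in $[0,1]$ whose continued fraction begins with $h$ given partial quotients. Its length is at most $2^{1-h}$. For even $h$ it has the form $J=\gamma([0,1])$, where $\gamma\in\SL_2(\Z)$ has bottom row $(C,D)$ with $0\leq C\leq D$. The map $\gamma$ sends the cylinders of depth $L$ to the cylinders of depth $h+L$ in $J$, and its derivative varies by a factor at most $4$ on $[0,1]$.

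For $z$ as in Lemma \ref{lem:intervals} and $x\in I_z$, we have
$$
\arg(\gamma z-\gamma x)=\arg(z-x)-\arg(Cz+D)\in\big(\arctan2-\tfrac1{10},\tfrac\pi2\big)\subset\big(\tfrac\pi4,\tfrac\pi2\big).
$$
Since $\gamma z\in\cP$, this shows that $\gamma(I_z)\subset\Omega$. We choose an even $L\asymp\log2n$, independent of $\gamma$, such that $2^{1-L}$ is less than a quarter of the length of every $I_z$. Then the cylinders of depth $L$ contained in $I_z$ fill at least half of it. Therefore the cylinders of depth $h+L$ contained in $J\cap\Omega$ have total length at least $c\mu|J|$, with an absolute constant $0<c<1$. By induction, the cylinders of depth $jL$ which are not contained in $\Omega$ have total length at most $(1-c\mu)^j$.

A rational point of $J$ is $\gamma(x/y)$ with coprime $0\leq x\leq y$, and its denominator is $Cx+Dy$. Since $|J|=1/(D(C+D))$, at most $2(Q/D)^2\leq4Q^2|J|$ of these points have denominator at most $Q$. The denominator of a continued fraction is at least the product of its partial quotients. So the number of fractions with $p\leq Q$ and fewer than $h$ partial quotients is at most $Q^{3/2}\sum_{i<h}\zeta(3/2)^i\leq3^hQ^{3/2}$. Hence the number in question is at most
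$$
4Q^2(1-c\mu)^j+3^{jL}Q^{3/2}.
$$
We take $j:=\lfloor\log Q/(5L)\rfloor$. The second term is then at most $Q^{7/4}$, and the claim follows from Lemma \ref{lem:mu}.
\end{proof}

\begin{thm}\label{thm:typical}
For each $\eps>0$ there is $C>0$ such that the following hold for all $n,r\geq1$ and $Q\geq2$.
\begin{enumerate}
\item The proportion of members of $\cF(Q)$ which are not $r$-good is at most
$$
Cn^\eps\Big(\frac rn+\frac{\log Q}{\sqrt n}\Big).
$$
\item The proportion of members of $\cF(Q)$ which are not $r$-bad is $0$ if $n<2r$, and is always at most
$$
Cn^\eps\exp\Big(-\frac{\log Q}{Cn^{1/2+\eps}}\Big).
$$
\end{enumerate}
In particular Theorem \ref{thm:C} holds.
\end{thm}

\begin{proof}
We combine \eqref{eq:F} with Proposition \ref{prop:good}, Lemma \ref{lem:bad} and Proposition \ref{prop:bad}. For Theorem \ref{thm:C} we take $\eps=\delta/4$, and note that the hypothesis of its part (2) implies $2r\geq n^{1+\delta}$ or $2(\log Q)^2\geq n^{1+\delta}$.
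\end{proof}

\begin{rem}
The constant in (2) is ineffective, because of Siegel's theorem.
\end{rem}

\section{Examples}\label{sect:ex}

\begin{ex}
Let $p,r\geq1$ and $\chi\in\{0,1\}$. We set
$$
n:=p(p+2r-\chi)-1,\qquad \beta:=-\tfrac1pH,\qquad v:=(r,H,\chi-r).
$$
Since $\gcd(n,p)=1$, the universal family exists. Since $n\geq p^2$, Lemma \ref{lem:bad} (2) gives $\codim\cU(v)\leq1-\chi$. This proves Theorem \ref{thm:B} (3).
\end{ex}

\begin{ex}\label{ex:slope}
Assume that $j:=(p+r)/2$ is an integer prime to $p$, and choose $x,q\in\Z$ with $px-qj=1$. For large $c$ we set
$$
n:=j((c+2)p-j)-p^2=p(p+2r)+\tfrac{c-2}2p(p+r)-j^2.
$$
Then $\gcd(n,p)=1$, $j\mid nx^2+1$ and $p\mid nq^2+1$. So we have $(-2)$-vectors
$$
v_1:=e^\beta\Big(j,\frac Hp,\frac{(c+2)p-j}{p^2}\Big),\qquad u:=e^\beta\Big(p,0,\frac1p\Big)
$$
in $\Lambda$ with $\la v_1,u\ra=-(c+2)$. The vector $v:=2v_1-u$ has rank $r$ and satisfies \eqref{eq:v}. The pair $(v_1,v_1-u)$ has $m=1$, $k=1/p^2$ and $\ell_2=\kappa=c$. Hence $\codim\cU(v)\leq c-1$. Thus the bound in Theorem \ref{thm:B} (2) cannot be lowered by $j^2$, which is independent of $c$.
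\end{ex}

\begin{ex}
Let $\beta=0$ and $v=(1,H,1)$, so that the moduli space is the Hilbert scheme $X^{[n]}$. Since $d=1$, \eqref{eq:d0} shows that the only possible member of $S(v)$ is $((2,H,2),(-1,0,-1))$. It occurs exactly when $n\geq3$. Hence $\cU(v)=\emptyset$ for $n\leq2$, and $\codim\cU(v)=3$ for all $n\geq3$. So the term $pa+\frac rp+1$ in Theorem \ref{thm:B} (2) cannot be omitted.
\end{ex}

\end{document}
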